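\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rema}[teo]{Remark}
\newenvironment{defn}{\begin{defin}\rm}{\end{defin}}
\newenvironment{rem}{\begin{rema}\rm}{\end{rema}}
\newenvironment{beweis}[1][Proof.]{\par\noindent{\em #1}\ }{\hfill$\rule{2mm}{2mm}$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
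\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}

\title{\bf Non-amenability and Host Algebras:\\
Inductive Limits of Lie Groups without a Group Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A full host algebra of a topological group is a C*-algebra whose representations
are exactly the continuous unitary representations of the group. We show that an
inductive limit of finite dimensional Lie groups need not have one. The example is
a semidirect product $\R^{(\N)}\rtimes\F_3$, and it has a cyclic representation
which comes from no host algebra at all. There is likewise no full host algebra
for the Poincar\'e covariant representations of the canonical commutation relations
over $\cS(\R^d)$, $d\geq3$. The proofs use a spectral gap to convert an arbitrary
host algebra into a locally compact model of a measurable group action. For a
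family of wreath products we show that all separable representations come from
host algebras if and only if the acting quotient group is amenable.
\end{abstract}

\medskip
\noindent{\bf Mathematics Classification:} 22D25, 22E66, 46L05, 43A07, 81T05.

\section{Introduction}

The group C*-algebra turns the unitary representation theory of a locally compact
group into that of a C*-algebra. Its construction needs a Haar measure, which is
missing for the groups of infinite dimensional Lie theory and of quantum field
theory. One would like to know whether an algebra with the same property exists
for these groups nevertheless.

Grundling~\cite{Gr05} made this precise through the notion of a {\it full host
algebra}, and Grundling and Neeb~\cite[Sect.~II]{GN09} posed the problem of
deciding which groups have one. The counterexamples listed there are groups with
too few irreducible representations (cf.~\cite{GlN}). Host algebras for special
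classes of representations, such as semibounded ones, were obtained
in~\cite{Ne08,NSZ}. For the full representation theory, the two test cases have been
inductive limits of locally compact groups and the canonical commutation
relations (CCRs). Existence for inductive limits was asserted in~\cite{Gr97}; see
the account in~\cite[Sect.~I]{GN09}. An explicit construction for the CCRs was
proposed in~\cite{GN09}, to which an erratum~\cite{GN18} has since appeared.
For $\R^{(\N)}$, the infinite tensor products of~\cite{GN10} produce all continuous
representations, together with an additional part.

Here we show that for inductive limits in general no construction can succeed.

\begin{teo}\label{A}
There is a linear action of the free group $\F_3$ on $\R^{(\N)}$, preserving finite
dimensional subspaces $E_1\subset E_2\subset\cdots$ with union $\R^{(\N)}$, such that
\[
G=\R^{(\N)}\rtimes\F_3=\varinjlim\,(E_n\rtimes\F_3)
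\]
has a cyclic continuous unitary representation which comes from no host algebra.
In particular, $G$ has no full host algebra.
\end{teo}

The existence assertion for inductive limits is thus false, although every
separable representation of this group is a direct integral of irreducible ones.
The same obstruction occurs for connected groups from field theory.

\begin{teo}\label{B}
Let $d\geq3$, let $H$ be the proper orthochronous Poincar\'e group of $\R^d$, and let
$G=\cS(\R^d)\rtimes H$. Then $G$ has no full host algebra. Neither has the pair
$(G,\sigma)$, where $\sigma$ is the cocycle of the CCRs given by the Pauli--Jordan form
of mass $m>0$. Both statements also hold with $\cD(\R^d)$ in place of $\cS(\R^d)$.
\end{teo}

For the following family of groups we can say exactly when the obstruction occurs.

\begin{teo}\label{C}
Let $\Lambda$ be a finitely generated free group, let $\Gamma\neq\{e\}$ be a normal
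subgroup, and let $\Lambda$ act on $\R^{(\Delta)}$, $\Delta:=\Lambda/\Gamma$, by
translating the indices. Then every continuous unitary representation of
$\R^{(\Delta)}\rtimes\Lambda$ on a separable Hilbert space comes from some host algebra
if and only if $\Delta$ is amenable.
\end{teo}

All three theorems hold in ZFC, and no separability is assumed for the host
algebras. A proof of non-existence has to overcome two difficulties:
\begin{itemize}
\item The topology of the dual gives no obstruction by itself. Each irreducible
representation comes from a host algebra, namely the compact operators, and a host
algebra may refine the topology of the dual~\cite[Sect.~II]{GN09}.
\item A host algebra of a semidirect product is not assumed to be a crossed product,
so it comes with no commutative subalgebra whose spectrum one could study.
\end{itemize}
We deal with the second difficulty through an inequality for states which survives
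weak-* limits. It rests on the spectral gap for the conjugation action of a free
group, which goes back to Murray and von Neumann~\cite{MvN} (see also~\cite{Eff}).
We deal with the first by working with measures. Here we borrow two ideas from
percolation: dense subsets of a non-amenable group have infinite
clusters~\cite{BLPS}, and an infinite cluster cannot avoid a local event of positive
probability (cf.~\cite{LS}).

The paper is organized as follows. Section~\ref{Defs} fixes notation and collects
general facts on host algebras. In Section~\ref{Rigid} we obtain locally compact
models of group actions from host algebras. In Section~\ref{Models} we study when
such models exist. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{Limits},
and Theorem~\ref{B} in Section~\ref{Fields}.

\section{Definitions and notation}\label{Defs}

We use the following conventions.
\begin{itemize}
\item Representations of a C*-algebra $\cL$ are non-degenerate. We write $\wt\rho$
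and $\wt\psi$ for the strict extensions of a representation $\rho$ and a functional
$\psi$ to the multiplier algebra $M(\cL)$. We put $|b|^2:=b^*b$.
\item For a countable set $I$, the space $\R^{(I)}$ has the inductive limit topology,
and its dual $\R^I$ has the product topology. A unitary representation of $\R^{(I)}$ is
continuous if it is so on all finite dimensional subspaces.
\item Measures are Borel measures, and $\|\mu\|$ is the total variation norm.
\end{itemize}

\begin{defn}
A {\it host algebra} for a topological group $G$ is a C*-algebra $\cL$ with a
homomorphism $\eta\colon G\to U(M(\cL))$ such that, on every Hilbert space,
$\rho\mapsto\eta^*\rho:=\wt\rho\circ\eta$ is an injective map from representations
of $\cL$ to continuous unitary representations of $G$. The representations
$\eta^*\rho$ are said to be {\it hosted} by $\cL$. The host algebra is {\it full} if it
hosts all continuous unitary representations.

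For a continuous cocycle $\sigma$, let $G_\sigma$ be the associated central extension by
$\T$. A full host algebra for $(G,\sigma)$ is a host algebra for $G_\sigma$ which hosts
exactly the continuous representations in which each $t\in\T$ acts as $t{\bf 1}$.
\end{defn}

\begin{defn}
A {\it universal multiplier} of $G$ is a formal product $z=z_1\cdots z_k$ with
$z_i\in M(C^*(H_i))$, where each $H_i$ is a locally compact group with a given continuous
homomorphism to $G$. Every continuous unitary representation $\pi$ of $G$ defines an
operator $\pi(z)$. For $H_i=\R^n$, the factor $z_i$ can be any bounded continuous
function of the $n$ generators.
\end{defn}

\begin{lem}\label{basic}
Let $(\cL,\eta)$ be a host algebra for $G$.
\begin{itemize}
\item[(i)] We have $\rho(\cL)''=(\eta^*\rho)(G)''$ for every representation $\rho$.
Each $\psi\in\cL^*$ is determined by $\wt\psi\circ\eta$.
\item[(ii)] For each universal multiplier $z$ there is $\eta(z)\in M(\cL)$ with
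$\wt\rho(\eta(z))=(\eta^*\rho)(z)$ for all $\rho$.
\item[(iii)] If $G$ is separable and $\cL$ hosts a representation $\pi$ on a separable
space, then $\pi$ is hosted by a separable host algebra.
\item[(iv)] If $\alpha\colon G_0\to G$ is a continuous homomorphism with dense range, then
$(\cL,\eta\circ\alpha)$ is a host algebra for $G_0$.
\end{itemize}
\end{lem}

\begin{beweis}
(i) If a unitary $u$ commutes with $(\eta^*\rho)(G)$, then $u\rho u^*=\rho$ by injectivity.
So the commutants agree. The second claim follows, as each $\psi$ is a matrix
coefficient of some $\rho$.

(ii) For the same reason $g\mapsto\eta(g)b$ is weakly continuous for each $b\in\cL$.
A weakly continuous isometric representation of a locally compact group on a Banach
space is strongly continuous~\cite{dLG}. So $H_i\to U(M(\cL))$ is strictly continuous. It
integrates to a non-degenerate homomorphism $C^*(H_i)\to M(\cL)$, which extends to
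$M(C^*(H_i))$.

(iii) Let $\pi=\eta^*\rho$ act on $\cH$. Choose a countable set $E=E^*\subset\cL$ with
$\rho(E)\cH$ total, and let $\cL_0$ be the closed span of $\eta(G)E\eta(G)$. By weak
continuity we may replace $G$ here by a countable dense subgroup, so $\cL_0$ is separable.
If $\psi\in\cL^*$ vanishes on $\cL_0$ and $b\in\cL_0$, then $c\mapsto\psi(cb)$ is zero
by~(i). Hence the self-adjoint subspace $\cL_0$ is an ideal. Its representations extend
uniquely to $\cL$, so it is a host algebra, and $\rho|_{\cL_0}$ is non-degenerate.

(iv) A continuous representation is determined on a dense subgroup.
\end{beweis}

\begin{defn}
Let a countable group $\Lambda$ act by homeomorphisms on a Polish space $X$, and let $\mu$
be a probability measure on $X$. A {\it locally compact model} for $(X,\mu)$ is a second
countable locally compact space $Y$, on which $\Lambda$ acts by homeomorphisms, with a
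continuous equivariant injection $\theta\colon Y\to X$ such that $\mu(\theta(Y))=1$.
\end{defn}

\section{From host algebras to locally compact models}\label{Rigid}

In this section $G$ is a separable topological group, and $\Lambda$ is a group with a
finite symmetric generating set $\Sigma\ni e$. It acts by homeomorphisms on a Polish
space $X$.

\begin{defn}\label{rf}
Let $\pi_x$, $x\in X$, be continuous unitary representations of $G$ on a separable space
$\cH$, and let $\xi\in\cH$ be a unit vector. We call $(\pi_x)$ a {\it rigid family} if the
following hold.
\begin{itemize}
\item[(R1)] The map $x\mapsto\pi_x(g)$ is strongly continuous for each $g$. There is a
unitary representation $R$ of $\Lambda$ on $\cH$ with
$R_\lambda\pi_x(\cdot)R_\lambda^{-1}=\pi_{\lambda x}$.
\item[(R2)] For each $\lambda\in\Sigma$ there is a universal multiplier $z_\lambda$ such
that $V_\lambda:=\pi_x(z_\lambda)$ does not depend on $x$. The operator $V_e$ is a
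projection, $V_\lambda V_e=V_\lambda$, and $V_\lambda\xi=R_\lambda^{-1}\xi$.
\item[(R3)] There are a set $S\subset\Sigma$ acting trivially on $X$ and $\kappa>0$ such that
\[
\|\zeta\|^2-|\la\xi,\zeta\ra|^2\leq\kappa\sum_{\gamma\in S}\|V_\gamma R_\gamma\zeta-\zeta\|^2
\qquad\hbox{for all}\quad\zeta\in V_e\cH.
\]
\item[(R4)] There are countably many continuous one-parameter groups $n_i\colon\R\to G$
and functions $\ell_i\colon X\to\R$, $i\in I$, with
$\pi_x(n_i(t))\xi=e^{it\ell_i(x)}\xi$. The map
$x\mapsto(\ell_i(\lambda x))_{i,\lambda}$ is a homeomorphism of $X$ onto a closed subset
of $\R^{I\times\Lambda}$.
\end{itemize}
\end{defn}

\begin{teo}\label{rigidity}
Let $(\pi_x)$ be a rigid family and $\mu$ a probability measure on $X$. If
$\pi_\mu:=\int^\oplus\pi_x\,d\mu(x)$ is hosted by some host algebra, then $(X,\mu)$ has a
locally compact model.
\end{teo}

\begin{beweis}
{\it Step 1: disintegration.} By Lemma~\ref{basic}(iii) we have $\pi_\mu=\eta^*\rho$ for a
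separable host algebra $(\cL,\eta)$. By Lemma~\ref{basic}(i), $\rho(\cL)$ consists of
decomposable operators. Hence $\rho=\int^\oplus\rho_x\,d\mu(x)$, with $\rho_x$
non-degenerate for almost all $x$ \cite[\S8]{Dix}. The identity
$\rho_x(\eta(g)b)=\pi_x(g)\rho_x(b)$ holds almost everywhere, simultaneously for $g$ and $b$
in countable dense sets. So $\eta^*\rho_x=\pi_x$ for almost all $x$.

Let $X_0$ be the set of all $x$ for which $\pi_x$ is hosted by $\cL$. It contains almost
every point, and it is $\Lambda$-invariant by (R1). For $x\in X_0$, let $\rho_x$ now denote
the unique representation with $\eta^*\rho_x=\pi_x$, and put
$\varphi_x:=\la\xi,\rho_x(\cdot)\xi\ra$. Let $\overline Y$ be the weak-* closure of
$\{\varphi_x\mid x\in X_0\}\cup\{0\}$. It is compact and metrizable, so
$Y:=\overline Y\setminus\{0\}$ is locally compact and second countable.

{\it Step 2: every element of $Y$ is a state.} Put $Z_\lambda:=\eta(z_\lambda)$, and let
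$x\in X_0$, $\gamma\in S$. Then $R_\gamma$ commutes with $\pi_x(G)$, hence with
$\wt\rho_x(M(\cL))$. For $b\in\cL$ and $\zeta:=V_e\rho_x(b)\xi$ this gives
\[
V_\gamma R_\gamma\zeta=V_\gamma\rho_x(b)R_\gamma\xi=V_\gamma\rho_x(b)V_{\gamma^{-1}}\xi .
\]
Thus (R3) says that $\psi=\varphi_x$ satisfies
\begin{equation}\label{gap}
\psi(|Z_eb|^2)-|\psi(b)|^2\leq\kappa\sum_{\gamma\in S}
\psi\big(|Z_\gamma bZ_{\gamma^{-1}}-Z_eb|^2\big),\qquad b\in\cL .
\end{equation}
Moreover $V_e\xi=\xi$ and $V_\gamma V_{\gamma^{-1}}\xi=R_\gamma V_\gamma\xi=\xi$, so that
\begin{equation}\label{fix}
\psi(bZ_e)=\psi(b)=\psi(bZ_\gamma Z_{\gamma^{-1}}),\qquad b\in\cL .
\end{equation}
Both relations only involve values of $\psi$ on $\cL$. They therefore hold for all
$\psi\in\overline Y$.

Let $\psi\in Y$ have GNS vector $\Omega_\psi$, and put $t:=\|\psi\|=\|\Omega_\psi\|^2\in(0,1]$.
By \eqref{fix} and cyclicity, $Z_e$ and $Z_\gamma Z_{\gamma^{-1}}$ fix $\Omega_\psi$. Let $b$
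run through an approximate identity in \eqref{gap}. The left side tends to $t-t^2$ and the
right side to $0$. Hence $t=1$.

{\it Step 3: the action.} For $\lambda\in\Sigma$ put
$\lambda\cdot\psi:=\psi(Z_\lambda^*\,\cdot\,Z_\lambda)$. This map is weak-* continuous and
fixes $0$. Since $\rho_{\lambda x}=R_\lambda\rho_x(\cdot)R_\lambda^{-1}$, condition (R2) gives
$\lambda\cdot\varphi_x=\varphi_{\lambda x}$. By continuity these maps preserve $\overline Y$
and satisfy the relations of $\Lambda$ there. So $\Lambda$ acts on $Y$ by homeomorphisms.

{\it Step 4: the map to $X$.} If states converge weak-* to a state, then their extensions
converge pointwise on $M(\cL)$. Let $\psi\in Y$, and choose $x_k\in X_0$ with
$\varphi_{x_k}\to\psi$. By Steps 2 and 3,
\[
e^{it\ell_i(\lambda x_k)}\longrightarrow\wt{\lambda\cdot\psi}\,\big(\eta(n_i(t))\big)
\qquad\hbox{for all}\quad t,\ i,\ \lambda .
\]
By L\'evy's continuity theorem each sequence $(\ell_i(\lambda x_k))_k$ converges. By (R4),
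$x_k$ converges to a point $\theta(\psi)\in X$, which is characterized by
\begin{equation}\label{theta}
\wt{\lambda\cdot\psi}\,\big(\eta(n_i(t))\big)=e^{it\ell_i(\lambda\theta(\psi))}.
\end{equation}
Thus $\theta$ is equivariant and $\theta(\varphi_x)=x$. Applying \eqref{theta} to a convergent
sequence in $Y$ shows that $\theta$ is continuous. Finally, (R1) gives
$\wt\psi\circ\eta=\la\xi,\pi_{\theta(\psi)}(\cdot)\xi\ra$, so $\theta$ is injective by
Lemma~\ref{basic}(i). Its range is $\sigma$-compact and contains $X_0$.
\end{beweis}

Condition (R3) will come from the following standard fact (cf.~\cite{MvN,Eff}).

\begin{lem}\label{free}
Let $\Lambda$ be a free group and let $S\subset\Lambda$ consist of two non-commuting elements.
Let $\Ad$ be the conjugation representation on $\ell^2(\Lambda)$. Let $u$ be a unitary
representation of $\Lambda$ with a fixed unit vector $\Omega$, such that $\Omega^\perp$ is
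contained in a multiple of the regular representation. Then there is $\kappa>0$ with
\[
\|\zeta\|^2-|\la\Omega\otimes\delta_e,\zeta\ra|^2\leq
\kappa\sum_{\gamma\in S}\|(u_\gamma\otimes\Ad_\gamma)\zeta-\zeta\|^2
\qquad\hbox{for all}\quad\zeta .
\]
\end{lem}

\begin{beweis}
The group $F$ generated by $S$ is free of rank two. It acts on $\Lambda\setminus\{e\}$ by
conjugation with cyclic stabilizers. So $\ell^2(\Lambda\setminus\{e\})$ is weakly contained in
the regular representation of $F$. The same is then true of $(\Omega\otimes\delta_e)^\perp$.
As $F$ is not amenable, this representation has no almost invariant vectors.
\end{beweis}

\section{Amenability and locally compact models}\label{Models}

Let $\Delta$ be a group with a finite symmetric generating set $\Sigma$. We join $g\in\Delta$ to
$sg$ for $s\in\Sigma$. If $\Delta$ acts on $X$ and $x\in K\subset X$, we write $T_K(x)$ for the
connected component of $e$ in $\{g\in\Delta\mid gx\in K\}$.

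\begin{lem}\label{cluster}
If $\Delta$ is not amenable, there is $\eps>0$ with the following property. Let $\Delta$ act by
homeomorphisms on a countable product $X$ of countable discrete spaces. Suppose that
$\|s\mu-\mu\|\leq\eps$ for all $s\in\Sigma$, and that $(X,\mu)$ has a locally compact model.
Then there is a compact set $K\subset X$ such that:
\begin{itemize}
\item[(a)] for $x\in K$ and $s\in\Sigma$, whether $sx\in K$ depends only on a fixed finite set
of coordinates of $x$;
\item[(b)] the set $\{x\in K\mid T_K(x)\hbox{ is infinite}\}$ has positive measure.
\end{itemize}
\end{lem}

\begin{beweis}
Let $r_s$ be right translation by $s^{-1}$ on $\ell^1(\Delta)$. By Reiter's criterion we can
choose $\eps>0$ such that $\max_s\|r_sv-v\|_1>5\eps$ whenever $v\geq0$ and
$\|v\|_1\geq1-\eps$.

The model $Y$ injects continuously into $X$, so it is totally disconnected. Hence it has a
compact open subset whose image $K$ satisfies $\mu(K)\geq1-\eps$. On this subset $\theta$ is a
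homeomorphism, so $K\cap s^{-1}K$ is open and closed in $K$. Compactness gives (a).

Suppose that (b) fails. Let $v_x$ be the uniform probability on $T_K(x)$, and put
$v:=\int_Kv_x\,d\mu(x)$. For $x\in K\cap s^{-1}K$ we have $T_K(sx)=T_K(x)s^{-1}$, that is,
$r_sv_x=v_{sx}$. Therefore
\[
\|r_sv-v\|_1\leq\mu(K\setminus s^{-1}K)+\|s\mu-\mu\|+\mu(K\setminus sK)\leq5\eps,
\]
which contradicts the choice of $\eps$.
\end{beweis}

\begin{pro}\label{nil}
Let $\Delta$ be finitely generated and non-amenable. Let $\Delta_n$, $n\in\N$, be torsion free
amenable quotients which together separate the points of $\Delta$. Let $\Delta$ act on
$X:=\prod_n\Delta_n$ by left translations. Then there is a probability measure $\mu$ such that
$(X,\mu)$ has no locally compact model.
\end{pro}

\begin{beweis}
Take $\eps$ from Lemma~\ref{cluster}. Choose probability measures $\nu_n$ on $\Delta_n$ with
$\|s\nu_n-\nu_n\|\leq2^{-n}\eps$ for $s\in\Sigma$, and put $\mu:=\prod_n\nu_n$. Then
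$\|s\mu-\mu\|\leq\eps$. Suppose that there is a model, and let $K$ be as in the lemma, with (a)
holding for the first $n_0$ coordinates. Write $x\sim y$ if $x$ and $y$ agree in these
coordinates. This relation is $\Delta$-invariant and has finitely many classes on $K$.

Choose $x\in K$ with $T_K(x)$ infinite. By K\"onig's lemma, $T_K(x)$ contains an infinite path
$g_0,g_1,\ldots$ of distinct elements. Pick $i<j$ with $g_ix\sim g_jx$, and put
$w:=g_jg_i^{-1}\neq e$. Let $y\in K$ with $y\sim g_ix$. Applying (a) along the path, we find
that $g_kg_i^{-1}y\in K$ for $i\leq k\leq j$. In particular $wy\in K$, and
$wy\sim g_jx\sim g_ix$. By induction $w^ky\in K$ for all $k\geq0$.

Now $w$ has infinite order in some $\Delta_n$. So the $n^{\rm th}$ coordinates of the points
$w^ky$ are all distinct. This contradicts the compactness of $K$.
\end{beweis}

\begin{pro}\label{bern}
Let $\Delta$ be finitely generated and non-amenable, acting on $X:=\N^\Delta$ by
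$(gx)(h)=x(g^{-1}h)$. Let $\mu:=\nu^{\otimes\Delta}$, where $\nu(\{n\})=2^{-n}$, $n\geq1$.
Then $(X,\mu)$ has no locally compact model.
\end{pro}

\begin{beweis}
Suppose otherwise, and let $K$ be as in Lemma~\ref{cluster}. There are a finite set
$B\subset\Delta$ with $e\in B$ and sets $O_s\subset X$, depending only on the coordinates in
$B$, such that for $x\in K$ we have $sx\in K$ if and only if $x\in O_s$. By compactness there is
$\beta$ with $x|_B\leq\beta$ for all $x\in K$.

For any $x\in X$, call a path $g_0=e,\ g_{i+1}=s_ig_i$ {\it admissible} if $g_ix\in O_{s_i}$ at
every step. The condition at step $i$ involves only the coordinates of $x$ in $g_i^{-1}B$. If
$x\in K$, then $T_K(x)$ is the set of endpoints of admissible paths, and $x\leq\beta$ on
$g^{-1}B$ for each $g\in T_K(x)$.

Let $Z$ be the set in Lemma~\ref{cluster}(b), and let $D\subset\Delta$ be finite. Consider the
admissible paths $g_0,\ldots,g_k$ with $g_i^{-1}B\subset D$ for $i<k$ and
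$g_k^{-1}B\not\subset D$. The set of these paths depends only on $x|_D$, and it is nonempty if
$x\in Z$. Whenever it is nonempty, select one path and a point $h\in g_k^{-1}B\setminus D$, as a
function of $x|_D$. Then $x\in Z$ implies $x(h)\leq\beta$. By independence,
\[
\mu\big(Z\;\big|\;x|_D\big)\leq1-2^{-\beta}.
\]
As $D$ increases to $\Delta$, the left side converges almost everywhere to the indicator function
of $Z$. So $\mu(Z)=0$, a contradiction.
\end{beweis}

For amenable groups the situation is the opposite.

\begin{pro}\label{amen}
Let a countable amenable group $\Delta$ act by homeomorphisms on a Polish space $X$, and let
$\mu$ be a quasi-invariant probability measure. Then $(X,\mu)$ has a locally compact model.
\end{pro}

\begin{beweis}
By~\cite{CFW}, the orbit relation on an invariant conull Borel set is an increasing union of Borel
equivalence relations $Q_k$ with finite classes. Let $X_0$ be an invariant Borel subset of this
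set with $\mu(X_0)>0$. We claim that there is a compact $K\subset X_0$ with $\mu(K)>0$ such that
each $K\cap g^{-1}K$ is open in $K$. Given this, the sets $gK$ glue along open subsets to a locally
compact $\Delta$-space, which injects continuously into $X$. By exhaustion, a countable disjoint
union of such spaces is a model.

Write $\Delta=\{g_0=e,g_1,\ldots\}$ and put $k_0:=0$. Since $Q_k$ has finite classes and $\mu$ is
quasi-invariant, the $Q_k$-saturation of a Borel set $A$ has small measure when $\mu(A)$ is small.
Using this and Lusin's theorem, we choose successively $k_n>k_{n-1}$, compact sets
$C_n\subset X_0$ and Borel sets $X_n$ such that:
\begin{itemize}
\item $(x,g_nx)\in Q_{k_n}$ for all $x\in C_n$;
\item the indicator functions of $X_{n-1}$ and $g_{n-1}^{-1}X_{n-1}$ are continuous on $C_n$;
\item the $Q_{k_{n-1}}$-saturation $D_n$ of $X_0\setminus C_n$ has measure at most
$2^{-n-1}\mu(X_0)$, and $X_n=X_{n-1}\setminus D_n$.
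\end{itemize}
Then $K:=\bigcap_nX_n=\bigcap_n(X_n\cap C_{n+1})$ is compact and has positive measure. Let $x\in K$
and $n\geq1$. For $j>n$ the set $D_j$ is $Q_{k_n}$-invariant, so $g_nx\notin D_j$. Hence
$g_nx\in K$ if and only if $g_nx\in X_n$. The latter condition is open on $C_{n+1}\supset K$.
\end{beweis}

\section{Semidirect products with $\R^{(\N)}$}\label{Limits}

Let a finitely generated free group $\Lambda$ act linearly on $N:=\R^{(I)}$, hence on its dual
$\R^I$, and put $G:=N\rtimes\Lambda$. For $x\in\R^I$ define $\pi_x$ on $\ell^2(\Lambda)$ by
\[
(\pi_x(n)\zeta)(k):=e^{i\la kx,n\ra}\zeta(k),\qquad
(\pi_x(\lambda)\zeta)(k):=\zeta(\lambda^{-1}k).
\]
For a probability measure $\mu$ on $\R^I$, the representation $\pi_\mu$ is continuous by dominated
convergence on finite dimensional subspaces. The vector $1\otimes\delta_e$ is cyclic.

\begin{teo}\label{crit}
\begin{itemize}
\item[(i)] Let $X\subset\R^I$ be closed and invariant, and suppose that two non-commuting elements
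of $\Lambda$ act trivially on $X$. For a probability measure $\mu$ on $X$, the representation
$\pi_\mu$ is hosted by some host algebra if and only if $(X,\mu)$ has a locally compact model.
\item[(ii)] Let $\theta\colon Y\to\R^I$ be a continuous equivariant injection of a second countable
locally compact $\Lambda$-space. Then $C_0(Y)\rtimes\Lambda$ is a host algebra for $G$. It hosts
every representation whose spectral measure for $N$ is concentrated on $\theta(Y)$.
\end{itemize}
\end{teo}

\begin{beweis}
(ii) Let $n\in N$ act as the multiplier $e^{i\la\theta(\cdot),n\ra}$, and let $\Lambda$ act by the
canonical unitaries. Representations of the crossed product are the covariant pairs $(P,u)$, with
$P$ a spectral measure on $Y$ and $u$ a unitary representation of $\Lambda$. By the Bochner--Minlos
theorem, continuous representations of $G$ are the covariant pairs on $\R^I$. In these terms
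$\eta^*(P,u)=(\theta_*P,u)$. Since $\theta$ is a Borel isomorphism onto its range, (ii) follows.

(i) One direction follows from (ii). For the other, we check that $(\pi_x)_{x\in X}$ is a rigid
family. Let $S$ consist of the two given elements, and choose $\Sigma\supset S$. Put
$\xi:=\delta_e$, $(R_\lambda\zeta)(k):=\zeta(k\lambda)$ and $z_\lambda:=\lambda$. Then (R1) and (R2)
hold with $V_e={\bf 1}$. We have $V_\gamma R_\gamma=\Ad_\gamma$, so (R3) is Lemma~\ref{free} with
$u$ the trivial character. The coordinate axes of $N$ give (R4). Now apply Theorem~\ref{rigidity}.
\end{beweis}

\begin{beweis}[Proof of Theorem~\ref{A}.]
Let $A_n$ be the free associative real algebra on $t_1,t_2$, modulo the monomials of degree
greater than $n$. Let the free group $\Lambda=\la a,b,c\ra$ act on $A_n$ by left multiplication
through
\[
a\mapsto1+t_1,\qquad b\mapsto1+t_2,\qquad c\mapsto1 .
\]
The image $\Delta_n$ of $\Lambda$ in $A_n$ consists of unipotent elements, so it is nilpotent and
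torsion free. Its points have integer coordinates in the basis of monomials. By Magnus'
theorem~\cite{Mag}, the quotients $\Delta_n$ separate the points of $\Delta:=\la a,b\ra$.

Put $N:=\bigoplus_nA_n^*\cong\R^{(\N)}$ with the contragredient action, and
$E_n:=A_1^*\oplus\cdots\oplus A_n^*$. Then $X:=\prod_n\Delta_n$ is a closed invariant subset of the
dual $\prod_nA_n$. The elements $c$ and $aca^{-1}$ act trivially on it. Let $\mu$ be the measure from
Proposition~\ref{nil}. By Theorem~\ref{crit}(i), no host algebra hosts $\pi_\mu$.
\end{beweis}

\begin{rem}
\begin{itemize}
\item[(1)] As $X$ consists of integer points, $\pi_\mu$ factors through a quotient
$\T^{(\N)}\rtimes\F_3$. By Lemma~\ref{basic}(iv), this group has no full host algebra either. It is an
inductive limit of extensions of $\F_3$ by compact tori.
\item[(2)] Every continuous representation $\pi$ of $G=\varinjlim G_n$, $G_n:=E_n\rtimes\F_3$, on a
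separable space is a direct integral of continuous irreducible ones. Indeed, decompose the separable
C*-algebra generated by all $\pi(C^*(G_n))$ into irreducibles. In almost every fibre the $C^*(G_n)$
act non-degenerately and compatibly, so the fibre is a continuous representation of $G$.
\end{itemize}
\end{rem}

\begin{beweis}[Proof of Theorem~\ref{C}.]
Let $\Delta$ be amenable, and let $\pi$ act on a separable space. Its spectral measure on $\R^\Delta$
has the same null sets as some quasi-invariant probability measure. By Proposition~\ref{amen} and
Theorem~\ref{crit}(ii), $\pi$ is hosted.

Let $\Delta$ be non-amenable. Then $\Lambda$ has rank at least two, so $\Gamma$ contains two
non-commuting elements. They act trivially on $X=\N^\Delta\subset\R^\Delta$. By Proposition~\ref{bern}
and Theorem~\ref{crit}(i), some $\pi_\mu$ is not hosted.
\end{beweis}

\section{Poincar\'e covariant fields}\label{Fields}

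We now prove Theorem~\ref{B}. The plan is to encode the Bernoulli shift of Proposition~\ref{bern} in
classical sources for the field, and to recover a discrete subgroup of $H$ in a corner, as in Green's
imprimitivity theorem~\cite{Gre}.

The cocycle is $\sigma((f,h),(f',h'))=\exp(iB_m(f,hf')/2)$, where $B_m$ is the Pauli--Jordan form. It is
trivial on $(\Box+m^2)\cS(\R^d)$. Let $\pi_F$ be the Fock representation of $G_\sigma$ on $\cF$, with vacuum
$\Omega$ (cf.~\cite[Sect.~X.7]{RS}). It is continuous, $H$ fixes $\Omega$, and $(\Box+m^2)\cS(\R^d)$ acts
trivially. In the untwisted case we read $G_\sigma:=G$ and take $\pi_F$ trivial on $\cF:=\C$. Let
$G_0\to G_\sigma$ be the dense subgroup obtained from $\cD(\R^d)$, with its own topology. We construct a
rigid family for $G_0$.

\subsection{The sources.}

Let $q$ be the Minkowski form, and let $\mathfrak h:=\{y\mid q(y)=1,\ y_0>0\}$ with its hyperbolic metric.
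Since $d\geq3$, the Lorentz group has a discrete free subgroup $\Lambda=\la a,b,c\ra$. It acts freely and
properly on $\mathfrak h$. Let $\lambda\mapsto\bar\lambda$ be the homomorphism onto $\Delta:=\la a,b\ra$
which kills $c$. Let $\Lambda$ act through it on the space $(X,\mu)$ of Proposition~\ref{bern}. Put
$S:=\{c,aca^{-1}\}$, and fix a finite symmetric generating set $\Sigma\supset S\cup\{e\}$.

Fix $v_0\in\mathfrak h$, and let $r>0$ be the least distance from $v_0$ to another point of $\Lambda v_0$.
Choose $v_1,\ldots,v_d\in\mathfrak h$ within distance $r/10$ of $v_0$, such that $v_0,\ldots,v_d$ are
affinely independent and their mutual distances are pairwise distinct. Put
\[
P:=\bigcup_{i=0}^d\Lambda v_i,\qquad
J_x:=\sum_{\lambda\in\Lambda}\Big(x(\bar\lambda)\,\delta_{\lambda v_0}+\sum_{i=1}^d\delta_{\lambda v_i}\Big),
\quad x\in X .
\]
Then $\lambda J_x=J_{\lambda x}$. On $\mathfrak h$ we have $q(y-y')=2-2\cosh{\rm dist}(y,y')$, and $|q|$ is
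dominated by the square of the Euclidean norm. Hence there is $r_0>0$ such that, {\it for every $k\in H$},
distinct points of $kP$ have Euclidean distance at least $r_0$.

Let $B_i$ be the open Euclidean ball of radius $\delta<r_0/4$ around $v_i$. We take $\delta$ so small that
\begin{equation}\label{frame}
k\in H,\quad y_i\in kP\cap B_i\ \ (0\leq i\leq d)\quad\Longrightarrow\quad
y_i=k\lambda v_i\ \hbox{ for a single }\lambda\in\Lambda .
\end{equation}
To see that this is possible, note that $q(y_i-y_j)$ is close to $q(v_i-v_j)$. Points in different sets
$\lambda\{v_0,\ldots,v_d\}$ have hyperbolic distance at least $4r/5$, while distances within one such set
take finitely many values, all at most $r/5$. So the points $k^{-1}y_i$ lie in one such set and have the
same mutual distances as the $v_i$. As these distances are pairwise distinct, \eqref{frame} follows.

Choose a compact identity neighbourhood $U\subset H$ with $Uv_i\subset B_i$ for all $i$, and with
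\begin{equation}\label{U}
\Lambda\cap U^{-1}U\lambda U^{-1}U=\{\lambda\}\qquad\hbox{for all}\quad\lambda\in\Sigma .
\end{equation}
In particular the sets $U\lambda$, $\lambda\in\Lambda$, are disjoint. Fix a real $\chi\in C_c(H)$ supported in
$U$ with $\|\chi\|_2=1$. Choose $f_i\in\cD(\R^d)$ with $0\leq f_i\leq1$ and $f_i=1$ on $B_i$, supported in the
concentric ball of radius $2\delta$.

\begin{lem}\label{decode}
There is a bounded continuous function $F(J)$ of finitely many values $\la J,f\ra$, $f\in\cD(\R^d)$, such that
\[
F(kJ_x)=\sum_{\lambda\in\Lambda}\chi(k\lambda)\qquad\hbox{for all}\quad k\in H,\ x\in X .
\]
\end{lem}

\begin{beweis}
By affine independence, $h\mapsto(hv_0,\ldots,hv_d)$ is a closed embedding of $H$. So there is
$\wt\chi\in C_c(B_0\times\cdots\times B_d)$ with $\wt\chi(hv_0,\ldots,hv_d)=\chi(h)$ for all $h\in H$.
Put $\tau_i:=\la J,f_i\ra\in\R$ and $p_i:=\la J,yf_i(y)\ra\in\R^d$. Define
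\[
F(J):=\wt\chi(p_0/\tau_0,\ldots,p_d/\tau_d)\prod_{i=0}^d\min(1,\tau_i)
\]
if all $\tau_i>0$, and $F(J):=0$ otherwise. This is bounded and continuous in $(\tau_i,p_i)_i$.

Let $J=kJ_x$. The support of $f_i$ contains at most one atom of $J$. If $\tau_i>0$, this atom is at $p_i/\tau_i$,
and $\tau_i\geq1$ if it lies in $B_i$. So if $F(J)\neq0$, then \eqref{frame} gives $F(J)=\chi(k\lambda)$ for some
$\lambda$. Conversely, $\chi(k\lambda)\neq0$ holds for at most one $\lambda$. In that case the atoms are the points
$k\lambda v_i$, and $F(J)=\chi(k\lambda)$.
\end{beweis}

\subsection{The representations.}

Let $E$ be the retarded fundamental solution of $\Box+m^2$. The past of a compact set contains only finitely many
points of $P$. So $\Phi_x:=E*J_x\in\cD'(\R^d)$ is a locally finite sum, and
\[
(\Box+m^2)\Phi_x=J_x,\qquad\lambda\Phi_x=\Phi_{\lambda x}.
\]
The group $H$ is unimodular. Define a continuous representation $\pi_x^0$ of $\cD(\R^d)\rtimes H$ on $L^2(H)$ by
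\[
(\pi_x^0(f)\zeta)(k):=e^{i\la k\Phi_x,f\ra}\zeta(k),\qquad(\pi_x^0(h)\zeta)(k):=\zeta(h^{-1}k).
\]
Let $\pi_x:=\pi_F\otimes\pi_x^0$, a representation of $G_0$ on $\cH:=L^2(H,\cF)$.

\begin{pro}\label{fam}
The family $(\pi_x)_{x\in X}$ is rigid.
\end{pro}

\begin{beweis}
Put $\xi:=\Omega\otimes\chi$ and $(R_\lambda\zeta)(k):=\zeta(k\lambda)$. For fixed $k$ and $f$, the number
$\la k\Phi_x,f\ra$ depends on finitely many coordinates of $x$. With $\lambda\Phi_x=\Phi_{\lambda x}$ this gives (R1).

The functions $(\Box+m^2)f$ form an abelian subgroup of $G_0$, and $\pi_x((\Box+m^2)f)$ is multiplication by
$e^{i\la kJ_x,f\ra}$. For $k\in U$ we have $\la kJ_x,f_0\ra=x(e)$. So the single one-parameter group
$t\mapsto t(\Box+m^2)f_0$, with $\ell(x):=x(e)$, gives (R4). Moreover, Lemma~\ref{decode} gives a universal multiplier
$F$ such that, for every $x$, the operator $\pi_x(F)$ is multiplication by $\sum_\lambda\chi(k\lambda)$.

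For $\lambda\in\Sigma$, use \eqref{U} to choose $\phi_\lambda\in C_c(H)$ equal to $1$ on $U\lambda U^{-1}$ and to $0$ on
$U\lambda'U^{-1}$ for all $\lambda'\in\Lambda\setminus\{\lambda\}$. Put $z_\lambda:=F\phi_\lambda F$. The operator
$V_\lambda=\pi_x(z_\lambda)$ does not depend on $x$. Its integral kernel vanishes outside $U\Lambda\times U\Lambda$, and at
$(u\lambda_1,u'\lambda_2)$, with $u,u'\in U$, it equals
\[
\delta_{\lambda_1,\lambda\lambda_2}\;\chi(u)\chi(u')\,\pi_F(u)\pi_F(\lambda)\pi_F(u')^* .
\]
Define an isometry $W\colon\ell^2(\Lambda,\cF)\to\cH$ by $(W\zeta)(u\lambda):=\chi(u)\pi_F(u)\zeta(\lambda)$ on $U\Lambda$,
and by $0$ elsewhere. Let $l$ and $l'$ be the left and right regular representations of $\Lambda$. Then
\[
V_\lambda=W\big(\pi_F(\lambda)\otimes l_\lambda\big)W^*,\qquad
R_\lambda W=W({\bf 1}\otimes l'_\lambda),\qquad\xi=W(\Omega\otimes\delta_e).
\]
This gives (R2), and also $V_\gamma R_\gamma W=W(\pi_F(\gamma)\otimes\Ad_\gamma)$.

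As a representation of $\Lambda$, the space $\Omega^\perp$ is contained in $\bigoplus_{n\geq1}L^2(\mathfrak h)^{\otimes n}$.
This is a multiple of the regular representation, because $\Lambda$ acts freely and properly on $\mathfrak h$. So (R3)
follows from Lemma~\ref{free}.
\end{beweis}

\begin{beweis}[Proof of Theorem~\ref{B}.]
The set $P$ is $r_0$-separated and $\nu$ has finite mean. Hence $\int(1+|y|)^{-d-1}\,dJ_x(y)$ has finite expectation, and
$J_x$ is tempered for almost all $x$. The convolution of two tempered distributions supported in the closed forward cone
is tempered~\cite{Vla}. So for almost all $x$, $\Phi_x$ is tempered and $\pi_x$ extends to a continuous representation of
$G_\sigma$. As $G_\sigma$ is metrizable, dominated convergence shows that $\pi_\mu$ is a continuous representation of
$G_\sigma$. In the twisted case each $t\in\T$ acts in it as $t{\bf 1}$.

By Proposition~\ref{fam}, Theorem~\ref{rigidity} and Proposition~\ref{bern}, no host algebra of $G_0$ hosts
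$\pi_\mu|_{G_0}$. This proves the statements for $\cD(\R^d)$. Those for $\cS(\R^d)$ follow from Lemma~\ref{basic}(iv).
\end{beweis}

\section{Discussion}

We have shown that full host algebras can fail to exist for inductive limits of Lie groups, and that they do not exist
for Poincar\'e covariant scalar fields. In each case a single separable representation is responsible. Non-amenability
enters twice. A free group of stabilizers prevents states from losing part of their mass in a weak-* limit, and this
forces a locally compact model. Non-amenability of the action then rules out such a model.

The method has limits. It says nothing about $\R^{(\N)}$ itself, nor about the CCRs without a symmetry group. It needs the
stabilizers, so it does not decide the case $\Gamma=\{e\}$ of Theorem~\ref{C}. The representations in
Section~\ref{Fields} have external sources and are not of positive energy. Theorem~\ref{B} therefore does not exclude
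host algebras for the classes of representations selected by the field equation or by the spectrum condition, as
considered for semibounded representations in~\cite{Ne08,NSZ}. It does show that some such selection is necessary.

\begin{thebibliography}{99}

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, O.~Schramm, {\it Group-invariant percolation on graphs},
Geom. Funct. Anal. {\bf 9} (1999), 29--66.

\bibitem{CFW} A.~Connes, J.~Feldman, B.~Weiss, {\it An amenable equivalence relation is generated by a single
transformation}, Ergodic Theory Dynam. Systems {\bf 1} (1981), 431--450.

\bibitem{dLG} K.~de Leeuw, I.~Glicksberg, {\it The decomposition of certain group representations},
J. Analyse Math. {\bf 15} (1965), 135--192.

\bibitem{Dix} J.~Dixmier, {\it C*-Algebras}, North-Holland, 1977.

\bibitem{Eff} E.~G.~Effros, {\it Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. {\bf 47} (1975), 483--486.

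\bibitem{GlN} H.~Gl\"ockner, K.-H.~Neeb, {\it Minimally almost periodic abelian groups and commutative W*-algebras},
in: Nuclear Groups and Lie Groups, Heldermann, 2001.

\bibitem{Gre} P.~Green, {\it The structure of imprimitivity algebras}, J. Funct. Anal. {\bf 36} (1980), 88--104.

\bibitem{Gr97} H.~Grundling, {\it A group algebra for inductive limit groups. Continuity problems of the canonical
commutation relations}, Acta Appl. Math. {\bf 46} (1997), 107--145.

\bibitem{Gr05} H.~Grundling, {\it Generalising group algebras}, J. London Math. Soc. {\bf 72} (2005), 742--762;
erratum, ibid. {\bf 77} (2008), 270--271.

\bibitem{GN09} H.~Grundling, K.-H.~Neeb, {\it Full regularity for a C*-algebra of the canonical commutation relations},
Rev. Math. Phys. {\bf 21} (2009), 587--613.

\bibitem{GN10} H.~Grundling, K.-H.~Neeb, {\it Infinite tensor products of $C_0(\R)$: towards a group algebra for
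$\R^{(\N)}$}, arXiv:1001.1012.

\bibitem{GN18} H.~Grundling, K.-H.~Neeb, {\it Erratum: Full regularity for a C*-algebra of the canonical commutation
relations}, Rev. Math. Phys. {\bf 30} (2018), no.~10.

\bibitem{LS} R.~Lyons, O.~Schramm, {\it Indistinguishability of percolation clusters}, Ann. Probab. {\bf 27} (1999), 1809--1836.

\bibitem{Mag} W.~Magnus, {\it Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring},
Math. Ann. {\bf 111} (1935), 259--280.

\bibitem{MvN} F.~J.~Murray, J.~von Neumann, {\it On rings of operators IV}, Ann. of Math. {\bf 44} (1943), 716--808.

\bibitem{Ne08} K.-H.~Neeb, {\it A complex semigroup approach to group algebras of infinite dimensional Lie groups},
Semigroup Forum {\bf 77} (2008), 5--35.

\bibitem{NSZ} K.-H.~Neeb, H.~Salmasian, C.~Zellner, {\it Smoothing operators and C*-algebras for infinite dimensional
Lie groups}, Internat. J. Math. {\bf 28} (2017).

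\bibitem{RS} M.~Reed, B.~Simon, {\it Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{Vla} V.~S.~Vladimirov, {\it Methods of the Theory of Generalized Functions}, Taylor \& Francis, 2002.

\end{thebibliography}

\end{document}
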